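\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\operatorname{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Class $3$ and two conjugacy class sizes]
{Finite $p$-groups of class $3$ with two conjugacy class sizes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. Naik, Kitture and Yadav showed that a finite $p$-group
of nilpotency class $3$ whose non-central conjugacy classes all have size $p^n$
exists exactly when $n$ is even, and that $p$ and $n$ determine it up to
isoclinism. We give a short proof which needs only the standard commutator
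identities. It shows that commutation in such a group is, after a small
correction, the cross product on $\F_q^3$, where $q^2=p^n$.
\end{abstract}
\maketitle

\section{Introduction}

A finite group has \emph{conjugate type} $(1,k)$, where $k>1$, if the set of its
conjugacy class sizes is $\{1,k\}$. By a theorem of Ito \cite{Ito}, $k$ is then
a power of a prime $p$, and the group is a $p$-group apart from an abelian
direct factor. Ishikawa \cite{Ish02} bounded the nilpotency class of these
groups by $3$. Groups of conjugate type $(1,p^n)$ were classified up to
isoclinism by Ishikawa \cite{Ish99} for $n\le2$, and by Naik and Yadav \cite{NY}
for $n=3$. In this range, class $3$ occurs only for $n=2$.

For odd $p$ and even $n=2m$, the work of Dark and Scoppola \cite{DS} on Camina
groups supplies an example of class $3$. In the form given to it in \cite{NKY},
it is the central quotient of
\begin{equation}\label{Hm}
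\mathcal H_m=\left\{
\begin{bmatrix}
1&0&0&0&0\\
a&1&0&0&0\\
c&b&1&0&0\\
d&ab-c&a&1&0\\
f&e&c&b&1
\end{bmatrix}: a,b,c,d,e,f\in\F_{p^m}\right\}.
\end{equation}
Naik, Kitture and Yadav \cite{NKY} showed that, up to isoclinism, there are no
other examples. Our purpose is to give a simpler proof of their theorem.

\medskip
\noindent{\bf Main Theorem.}
{\it Let $p$ be an odd prime and $n$ a positive integer. A finite $p$-group of
nilpotency class $3$ and conjugate type $(1,p^n)$ exists if and only if $n$ is
even. If $n=2m$, then all such groups are isoclinic to
$\mathcal H_m/\Z(\mathcal H_m)$.}
\medskip

The proof in \cite{NKY} passes to a stem group and uses theorems of Isaacs
\cite{Isaacs} and Ishikawa \cite{Ish99,Ish02}. It finds the index of the
commutator subgroup by a series of counting arguments, identifies the central
quotient by a theorem of Verardi \cite{Ver}, and then determines six families of
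constants in a presentation. Kundu, Naik and Singh \cite{KNS} treat Lie algebras
over finite fields along similar lines, with the help of semifields.

None of these results is needed here. We first make the commutator map
biadditive. The Jacobi identity then gives two upper bounds for $p^n$ whose
product is exactly $p^{2n}$. Both are therefore equalities, and the parity of
$n$ follows at once (Theorem \ref{parity}). The same equalities determine the
centralizers, and one more use of the Jacobi identity produces the field
$\F_{p^m}$. All odd primes, including $3$, and all $n$ are treated together.

Several ingredients are borrowed. The addition in Section \ref{reductions} is due
to Baer \cite{Baer}, and the corrected commutator is the class $3$ case of
Lazard's formula for the Lie bracket \cite{Laz}. Extending Lazard's
correspondence by one class, up to isoclinism, is the subject of V.~Naik's thesis
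\cite{VNaik}; the little that we need is proved directly. From \cite{NKY} we take
the first inclusion in \eqref{inclusions}, the use of two centralizers as
coordinates, and the device of comparing two commutators that differ by a sign,
which appears in coordinate-free form in Lemma \ref{centralizers}.

We write $G'$ and $\Z(G)$ for the commutator subgroup and the center of a group
$G$, and $\overline G$ for $G/\Z(G)$. Commutators are $[g,h]=g^{-1}h^{-1}gh$ and
$[g,h,k]=[[g,h],k]$. Since $[g,h]$ depends only on the images $u,v\in\overline G$
of $g,h$, we also denote this element \emph{of $G'$} by $[u,v]$.

\section{Reductions}\label{reductions}

Following Hall \cite{Hall}, an \emph{isoclinism} from $G$ to $H$ is a pair of
isomorphisms $\phi:\overline G\to\overline H$ and $\theta:G'\to H'$ such that
$\theta([u,v])=[\phi(u),\phi(v)]$ for all $u,v\in\overline G$. In this section we
express this notion, and the class sizes, in terms of a biadditive map.

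Let $G$ be a finite $p$-group of class $3$, with $p$ odd. Then $G'$ is abelian of
odd order, and \emph{we write it additively}. Let $\pi:G'\to\overline G$ be the
natural map; its image is central in $\overline G$. Triple commutators are
central in $G$ and are homomorphisms in each argument, so they depend only on
their arguments modulo $G'\Z(G)$. The product rule and the Hall--Witt identity
read
\begin{equation}\label{identities}
[uv,t]=[u,t]+[v,t]+[u,t,v],\qquad [u,v,t]+[v,t,u]+[t,u,v]=0.
\end{equation}

For $u,v\in\overline G$ define
\[
u+v=uv\,\pi(-\half[u,v])\in\overline G,\qquad
u\wedge v=[u,v]-\half[u,v,u]-\half[u,v,v]\in G'.
\]
The operation $+$ is commutative, and both bracketings of $u+v+t$ equal
$uvt\,\pi(-\half([u,v]+[u,t]+[v,t]))$. It agrees with multiplication on commuting
elements of $\overline G$. So $L=(\overline G,+)$ is an abelian group of odd
order, and $\pi:G'\to L$ is a homomorphism. Put $\omega(u,v)=\pi(u\wedge v)$.
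This equals $\pi([u,v])$, the commutator of $u$ and $v$ in $\overline G$.

\begin{lemma}\label{linear}
The map $\wedge:L\times L\to G'$ is alternating and biadditive. For all
$u,v,t\in L$ we have the Jacobi identity
\begin{equation}\label{jacobi}
\omega(u,v)\wedge t+\omega(v,t)\wedge u+\omega(t,u)\wedge v=0,
\end{equation}
and
\begin{equation}\label{recover}
uv=u+v+\half\omega(u,v),\qquad
[u,v]=u\wedge v+\half\,\omega(u,v)\wedge(u+v).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $u\wedge u=0$ and $v\wedge u=-(u\wedge v)$. Triple commutators are
additive on $L$ in each argument, because $u+v$ and $uv$ agree modulo $\pi(G')$.
By \eqref{identities},
\begin{align*}
[u+v,t]&=[u,t]+[v,t]+[u,t,v]-\half[u,v,t]\\
&=[u,t]+[v,t]+\half[u,t,v]+\half[v,t,u].
\end{align*}
Subtracting $\half[u+v,t,u+v]+\half[u+v,t,t]$ cancels the last two terms and
leaves $(u+v)\wedge t=u\wedge t+v\wedge t$.

Since $[u,v,t]$ is central, the correction terms in $\omega(u,v)\wedge t$ vanish,
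and $\omega(u,v)\wedge t=[u,v,t]$. Now \eqref{jacobi} follows from
\eqref{identities}, and \eqref{recover} follows from the definitions.
\end{proof}

The definition of $\wedge$ and the formulas \eqref{recover} immediately give the
following.

\begin{cor}\label{transfer}
The elements $u\wedge v$ generate $G'$, and $u\wedge v=0$ if and only if
$[u,v]=0$. If $H$ is another finite $p$-group of class $3$, then any additive
isomorphisms $\phi:\overline G\to\overline H$ and $\theta:G'\to H'$ satisfying
$\theta(u\wedge v)=\phi(u)\wedge\phi(v)$ and $\pi\theta=\phi\pi$ form an
isoclinism.
\end{cor}

From now on we work under the following assumption.

\medskip
\noindent{\bf Hypothesis (A).} The prime $p$ is odd, and $G$ is a finite
$p$-group of nilpotency class $3$ and conjugate type $(1,p^n)$.
\medskip

Let $A=\{a\in L\mid\omega(a,L)=0\}$ be the center of $\overline G$. As
$\overline G$ has class $2$, we have $\omega(L,L)\subseteq A\ne L$. For $u\in L$
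consider the subgroups
\begin{gather*}
C_u=\{t\in L\mid u\wedge t=0\},\qquad K_u=\{t\in L\mid\omega(u,t)=0\},\\
N_u=(u\wedge L)\cap\ker\pi .
\end{gather*}
Note that $C_u\subseteq K_u$, $A\subseteq K_u$ and $u\wedge A\subseteq N_u$. By
Corollary \ref{transfer}, $C_u$ is the image in $L$ of the centralizer of any
$g\in G$ representing $u$. Also $\pi$ maps $u\wedge L$ onto
$\omega(u,L)\cong L/K_u$ with kernel $N_u$. Hence
\begin{equation}\label{size}
p^n=[L:C_u]=|u\wedge L|=[L:K_u]\,|N_u|\qquad\text{for all }u\ne0.
\end{equation}

Call $(u,v)$ a \emph{good pair} if $\omega(u,v)\ne0$. If $u\notin A$, then the
elements $v$ for which $(u,v)$ is good form the complement of the proper subgroup
$K_u$. In particular, they generate $L$.

\section{Key results}\label{key}

Throughout this section $G$ satisfies Hypothesis (A). We begin with the parity of
$n$.

\begin{thm}\label{parity}
The integer $n$ is even. Moreover, with $q=p^{n/2}$, the following hold.
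\begin{enumerate}
\item If $u\notin A$, then $N_u=u\wedge A$, and this group has order $q$.
\item If $(u,v)$ is good, then $N_u\cap N_v=0$ and
$K_u\cap K_v=C_{\omega(u,v)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(u,v)$ be good and put $w=\omega(u,v)$. By \eqref{jacobi},
$w\wedge t=u\wedge\omega(v,t)+v\wedge\omega(t,u)$ for all $t\in L$. Thus
\begin{equation}\label{inclusions}
K_u\cap K_v\subseteq C_w\qquad\text{and}\qquad
w\wedge L\subseteq u\wedge A+v\wedge A.
\end{equation}
As $w\neq 0$, it follows that
\begin{align*}
p^n&=[L:C_w]\le[L:K_u\cap K_v]\le[L:K_u]\,[L:K_v],\\
p^n&=|w\wedge L|\le|u\wedge A+v\wedge A|\le|N_u+N_v|\le|N_u|\,|N_v|.
\end{align*}
By \eqref{size}, the product of the two right-hand ends is $p^{2n}$. So equality
holds everywhere. This gives (2), as well as $N_u=u\wedge A$ and
$|N_u|\,|N_v|=p^n$. The pairs $(u,u+v)$ and $(v,u+v)$ are also good, so any two of
$|N_u|$, $|N_v|$, $|N_{u+v}|$ have product $p^n$. Hence $|N_u|^2=p^n$. Since every
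$u\notin A$ belongs to a good pair, $n$ is even and (1) holds.
\end{proof}

\begin{lemma}\label{split}
Let $(u,v)$ be a good pair.
\begin{enumerate}
\item $C_u\cap A=0$.
\item $|A|=q$ and $A\wedge A=0$.
\item The map $t\mapsto\omega(t,v)$ is an isomorphism from $C_u$ onto $A$, and
$L=C_u\oplus C_v\oplus A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\in C_u\cap A$. For each $t\notin K_u$ the pair $(t,u+t)$ is good, so
\[
t\wedge a=(u+t)\wedge a\in N_t\cap N_{u+t}=0.
\]
These $t$ generate $L$. Hence $L\wedge a=0$, and $a=0$ by \eqref{size}.

(2) By (1), $|A|=|u\wedge A|=q$. As (1) holds for every $u\notin A$, it also says
that $C_a\subseteq A$ for $0\ne a\in A$. Therefore
$A\subseteq K_u\cap K_v=C_{\omega(u,v)}\subseteq A$, and equality holds. By
\eqref{size} we get $|L|=q^3$, and $|C_t|=q$ for all $t\ne0$. In particular,
$C_a=A$ for $0\ne a\in A$.

(3) The kernel of the map lies in $C_u\cap K_u\cap K_v=C_u\cap A=0$, and
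$|C_u|=|A|$. So the map is an isomorphism. In particular, $C_u$ meets $K_v$
trivially, and $K_v$ contains $C_v\oplus A$. Thus the sum $C_u+C_v+A$ is direct,
and it has order $q^3=|L|$.
\end{proof}

For a good pair $(u,v)$, the equality $N_u\cap N_v=0$ means that
\begin{equation}\label{injective}
\pi\ \text{ maps }\ (u\wedge L)\cap(v\wedge L)\ \text{ injectively into }A.
\end{equation}

\begin{lemma}\label{centralizers}
If $u\notin A$, then $C_u=\{t\in L\mid t\wedge L\subseteq u\wedge L\}$.
Consequently $C_u\wedge C_u=0$.
\end{lemma}

\begin{proof}
Let $t\in C_u$ and $v\notin K_u$. By Lemma \ref{split}(3), applied to $(v,u)$,
there is $s\in C_v$ with $\omega(u,s)=\omega(t,v)$. Then
$\delta=u\wedge s-t\wedge v$ lies in $\ker\pi$. Since $u\wedge t=v\wedge s=0$,
\[
\delta=(u+v)\wedge(t+s)=(v-u)\wedge(t-s).
\]
The pair $(u+v,v-u)$ is good, because $\omega(u+v,v-u)=2\omega(u,v)$ and $p$ is
odd. Hence $\delta\in N_{u+v}\cap N_{v-u}=0$, and $t\wedge v\in u\wedge L$. As the
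elements $v\notin K_u$ generate $L$, we obtain $t\wedge L\subseteq u\wedge L$.

Conversely, suppose that $t\wedge L\subseteq u\wedge L$, and fix $v\notin K_u$. By
the first paragraph we may subtract from $t$ any element of $C_u$. So by Lemma
\ref{split}(3) we may assume that $\omega(t,v)=0$. Then
$t\wedge v\in N_u\cap N_v=0$, that is, $t\in C_v$. By the first paragraph again,
$t\wedge L\subseteq(u\wedge L)\cap(v\wedge L)$. Now \eqref{injective} gives
$|t\wedge L|\le q<p^n$, and so $t=0\in C_u$.

Finally, let $0\ne t\in C_u$. Then $t\notin A$ by Lemma \ref{split}(1), and
$t\wedge L=u\wedge L$ since both have order $p^n$. The description just proved
gives $C_t=C_u$, so $t\wedge C_u=0$.
\end{proof}

\section{Examples}

For completeness we verify the examples of \cite{DS,NKY}.

\begin{thm}\label{example}
For $p$ odd and $m\ge1$, the group $\mathcal G=\mathcal H_m/\Z(\mathcal H_m)$ has
nilpotency class $3$ and conjugate type $(1,p^{2m})$.
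\end{thm}

\begin{proof}
Put $q=p^m$, and write $g=(a,b,c,d,e,f)$ for the matrix in \eqref{Hm}. Its product
with $g'=(a',b',c',d',e',f')$ is the matrix of the same shape with coordinates
\begin{multline*}
\bigl(a+a',\ b+b',\ c+c'+ba',\ d+d'+ac'+(ab-c)a',\\
e+e'+cb'+b(a'b'-c'),\ f+f'+ea'+cc'+bd'\bigr).
\end{multline*}
So $\mathcal H_m$ is a $p$-group. Set $\tilde c=2c-ab$ and
$\rho(g)=(a,b,\tilde c)\in\F_q^3$. The coordinates of $gg'$ and $g'g$ differ by
\[
(0,\ 0,\ ba'-ab',\ a\tilde c'-\tilde ca',\ \tilde cb'-b\tilde c',\
ea'+bd'-ae'-db').
\]
Hence $\Z(\mathcal H_m)=\{(0,0,0,0,0,f)\}$, and $\mathcal G$ is obtained by
dropping the last coordinate. We also see that $g$ and $g'$ commute in
$\mathcal G$ exactly when $\rho(g)$ and $\rho(g')$ are linearly dependent over
$\F_q$. All fibers of $\rho:\mathcal G\to\F_q^3$ have size $q^2$. So $g$ is central
if $\rho(g)=0$, and otherwise its centralizer has order $q^3$ and index $q^2$.
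Finally, $\mathcal G/\Z(\mathcal G)$ consists of the triples $(a,b,c)$ with product
$(a+a',b+b',c+c'+ba')$. This group has class $2$, so $\mathcal G$ has class $3$.
\end{proof}

\section{Proof of Main Theorem}\label{final}

It remains to prove uniqueness. We do so by writing $\wedge$ and $\pi$ in
coordinates. Let $\times$ denote the usual cross product,
\[
(a,b,c)\times(a',b',c')=(bc'-cb',\ ca'-ac',\ ab'-ba').
\]

\begin{thm}\label{cross}
Let $G$ satisfy Hypothesis (A), and let $q=p^{n/2}$. There are additive
isomorphisms $\alpha:\F_q^3\to L$ and $\beta:\F_q^3\to G'$ such that
\[
\alpha(\xi)\wedge\alpha(\eta)=\beta(\xi\times\eta)\qquad\text{and}\qquad
\pi(\beta(a,b,c))=\alpha(0,0,c)
\]
for all $\xi,\eta\in\F_q^3$ and $a,b,c\in\F_q$.
\end{thm}

\begin{proof}
Fix a good pair $(x,y)$ and put $e=\omega(x,y)$. By Lemma \ref{split}(3), for each
$a\in A$ there are unique $x_a\in C_x$ and $y_a\in C_y$ with
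$\omega(x_a,y)=\omega(x,y_a)=a$. They depend additively on $a$, and $x_e=x$,
$y_e=y$. By Lemma \ref{centralizers}, $x_a\wedge x_b=y_a\wedge y_b=0$ for all
$a,b\in A$.

\medskip
\noindent{\bf Step 1.} {\it The group $(A,+)$ with the new product
$ab:=\omega(x_a,y_b)$ is a field.}

The product is biadditive and has identity $e\neq 0$. Applying \eqref{jacobi} to
$x_a,y_b,x_c$ gives $(ab)\wedge x_c=(cb)\wedge x_a$. For $c=e$ this says
\begin{equation}\label{Ax}
b\wedge x_a=(ab)\wedge x,
\end{equation}
and so the general case becomes $(c(ab))\wedge x=(a(cb))\wedge x$. By Lemma
\ref{split}(1), $c(ab)=a(cb)$. Taking $b=e$ shows that the product is commutative,
and then $(ab)c=c(ab)=a(cb)=a(bc)$. If $a,b\ne0$, then $x_a\notin A$ and
$b\wedge x_a\ne0$, both by Lemma \ref{split}(1); hence $ab\ne0$ by \eqref{Ax}. Thus
$A$ is an integral domain of order $q$, and we may identify it with $\F_q$.

\medskip
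\noindent{\bf Step 2.} {\it Construction of $\alpha$ and $\beta$.}

Applying \eqref{jacobi} to $x_a,y_b,y$ gives
\begin{equation}\label{Ay}
a\wedge y_b=(ab)\wedge y.
\end{equation}
By Lemma \ref{centralizers}, both $x_a\wedge y_b$ and $x_{ab}\wedge y$ lie in
$(x\wedge L)\cap(y\wedge L)$. Both are mapped to $ab$ by $\pi$, so
\eqref{injective} yields
\begin{equation}\label{xy}
x_a\wedge y_b=x_{ab}\wedge y.
\end{equation}
Define additive maps
\[
\alpha(a,b,c)=x_a+y_b+c,\qquad
\beta(a,b,c)=y\wedge a+b\wedge x+x_c\wedge y.
\]
Then $\pi(\beta(a,b,c))=c=\alpha(0,0,c)$. Expanding with \eqref{Ax}, \eqref{Ay},
\eqref{xy} and $A\wedge A=0$, we find
\[
\alpha(a,b,c)\wedge\alpha(a',b',c')
=y\wedge(bc'-cb')+(ca'-ac')\wedge x+x_{ab'-ba'}\wedge y,
\]
which is $\beta\bigl((a,b,c)\times(a',b',c')\bigr)$.

The map $\alpha$ is bijective by Lemma \ref{split}(3). The image of $\beta$
therefore contains every $u\wedge v$, so $\beta$ is onto by Corollary
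\ref{transfer}. If $\beta(a,b,c)=0$, then applying $\pi$ gives $c=0$. Hence
$y\wedge a=x\wedge b\in N_x\cap N_y=0$, and $a=b=0$ by Lemma \ref{split}(1). So
$\beta$ is bijective.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Theorem \ref{parity} excludes odd $n$, and Theorem \ref{example} provides a group
for each even $n$. Let $G$ satisfy Hypothesis (A) with $n=2m$. Theorem \ref{cross}
gives maps $\alpha,\beta$ for $G$ and maps $\alpha_0,\beta_0$ for
$\mathcal H_m/\Z(\mathcal H_m)$, over the same field $\F_{p^m}$. The additive
isomorphisms $\phi=\alpha_0\alpha^{-1}$ and $\theta=\beta_0\beta^{-1}$ are
compatible with $\wedge$ and $\pi$. By Corollary \ref{transfer}, they form an
isoclinism.
\end{proof}

\begin{remark}
Kundu, Naik and Singh \cite{KNS} ask for the analogous classification of Lie
algebras over an arbitrary field $k$. The argument above gives it when
$\operatorname{char}k\ne2$. Let $\mathfrak g$ be a finite-dimensional nilpotent Lie
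algebra of class $3$ over $k$ in which every non-central element has a centralizer
of codimension $n$. Take $L=\mathfrak g/\Z(\mathfrak g)$, replace $G'$ by
$[\mathfrak g,\mathfrak g]$, and let $\wedge$ be induced by the bracket. Sections
\ref{key} and \ref{final} apply with dimensions in place of orders. They show that
$n$ is even and that $A$ is a field extension of $k$ of degree $n/2$. The cross
product formula then says that $\mathfrak g$ is isoclinic over $k$ to the free
nilpotent Lie $A$-algebra of class $3$ on two generators.
\end{remark}

\end{document}
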